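# A short proof that sandwiching implies testable learning with distribution shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klivans, Stavropoulos and Vasilyan proved that a class with low-degree $L_2$-sandwiching polynomials is testably learnable with distribution shift. Their theorem also assumes a coefficient bound, concentration of moments, and uniform convergence of the square loss. We reduce its proof to one deterministic lemma and one line of inequalities, and improve the constant from 32 to 10. We then show that the three extra hypotheses can be dropped, together with the work of verifying them: moment matching is replaced by one linear program, which accepts unshifted data by symmetry alone. The only probabilistic tools in these two proofs are the inequalities of Markov and Hoeffding.

## 1. Introduction

### The model

Let $\mathcal C$ be a class of functions $X\to\{\pm1\}$. Let $P$ (training) and $Q$ (test) be distributions on $X\times\{\pm1\}$, with marginals $D$ and $D'$ on $X$. Put
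$$\operatorname{err}_P(f)=\Pr_P[y\ne f(x)],\qquad \lambda=\min_{f\in\mathcal C}\big(\operatorname{err}_P(f)+\operatorname{err}_Q(f)\big).$$
A learner receives a labelled i.i.d. sample $S$ from $P$ and an independent unlabelled i.i.d. sample $T$ from $D'$. It either rejects, or accepts and outputs $h:X\to\{\pm1\}$. It *TDS-learns $\mathcal C$ with respect to $D$, with error $c\lambda+\varepsilon$ and failure probability $\delta$*, if the following hold for every $P$ with marginal $D$ and every $Q$.

* **Soundness.** The probability that it accepts with $\operatorname{err}_Q(h)>c\lambda+\varepsilon$ is at most $\delta$.
* **Completeness.** If $D'=D$, it rejects with probability at most $\delta$.

We write $\mathbb E_S$ and $\mathbb E_T$ for sample averages, and set $\operatorname{sign}0=1$. Throughout, $\varepsilon,\delta\in(0,1)$ and
$$\gamma=\varepsilon/100 .$$
Linear and convex quadratic programs are solvable in polynomial time. As in [1], running times suppress the polynomial dependence on the bit length of the data.

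### The theorem

Let $X\subseteq\mathbb R^d$. We take $d\ge2$, as [1] implicitly does when it counts monomials by powers of $d$. Let $K$ be the set of polynomials of degree at most $k$ with coefficients in $[-B,B]$. The main theorem of Klivans, Stavropoulos and Vasilyan [1, Theorem 2.9, restated as 6.1] has three hypotheses.

* **(i) Sandwiching.** For each $f\in\mathcal C$ there are $\ell,u\in K$ with $\ell\le f\le u$ on $X$ and $\mathbb E_D(u-\ell)^2\le\gamma$.
* **(ii) Moment concentration.** With probability at least $1-\delta/2$, a sample from $D$ of size at least $m_{\rm conc}$ has all moments of degree at most $2k$ within $\gamma/(B^2d^{4k})$ of those of $D$.
* **(iii) Generalization.** For every $P$ with marginal $D$, if $|S|\ge m_{\rm gen}$, then with probability at least $1-\delta/2$ all $g\in K$ satisfy $|\mathbb E_S(y-g)^2-\mathbb E_P(y-g)^2|\le\gamma$.

It concludes that an algorithm given the moments of $D$ TDS-learns $\mathcal C$ with error $32\lambda+\varepsilon$ and failure probability $\delta$, in time $\operatorname{poly}(|S|,|T|,d^k)$, provided that
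$$|S|\ge m_{\rm gen},\qquad |T|\ge m_{\rm conc}+C\big(d^k+\log(1/\delta)\big)/\varepsilon^2 .$$
Here $C$ is a sufficiently large universal constant.

Hypothesis (ii) is printed in [1] with $k$ in place of $2k$, but the algorithm and its completeness proof use $2k$. The appendix shows that the theorem is true under the printed reading as well.

### Known proofs

The proof in [1] combines a transfer lemma for square loss, a VC bound for polynomial threshold functions, and a chain of $L_2$ triangle inequalities under several measures. To apply the theorem, one must then verify the coefficient bound, (ii) and (iii). For the Gaussian this takes Hermite expansions, moment estimates, truncation and Rademacher complexity [1, Appendix D].

Later work strengthened the theorem in several directions.

* Chandrasekaran, Klivans, Kontonis, Stavropoulos and Vasilyan [2] need only $L_1$ sandwiching, and reach error $\lambda+\min_{f\in\mathcal C}\operatorname{err}_P(f)+O(\varepsilon)$. They combine agnostic learning by $L_1$ regression with a test of the Chow parameters of the hypothesis.
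* Goel, Shetty, Stavropoulos and Vasilyan [3] obtain tolerant learners by spectral outlier removal, assuming tail bounds for polynomials under $D$.
* Chandrasekaran, Gkrinias, Klivans, Stavropoulos and Vasilyan [4] obtain tolerant learners from $L_1$ sandwiching by iterative filtering. They need no coefficient bound, but assume that $D$ is hypercontractive.
* Stavropoulos [5] reaches error $\lambda+O(\varepsilon)$ with randomized hypotheses by combining multiaccuracy with the test of [2]. He assumes a coefficient bound and concentration of Chow parameters.

### What is new

**Theorem 1 (the theorem of [1], at full strength).** *Under (i)–(iii), $\mathcal C$ is TDS-learnable with respect to $D$ with error $10\lambda+\varepsilon$ and failure probability $\delta$, in time $\operatorname{poly}(|S|,|T|,d^k)$, provided that*
$$|S|\ge m_{\rm gen},\qquad |T|\ge\max\{m_{\rm conc},\ \ln(2/\delta)/(2\gamma^2)\}.$$

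Sections 2 and 3 contain the whole proof. We keep the algorithm of [1] and its observation that matching moments transfers squares of polynomials. One polynomial that majorizes the error, together with Pythagoras' inequality, replaces the chain of triangle inequalities. We use neither VC theory nor an agnostic learning theorem, and we never need to bound the training error of $h$.

**Theorem 2 (sandwiching alone suffices).** *Let $D$ be any distribution on any domain $X$. Let $V$ be the span of $N$ efficiently computable real functions on $X$. Suppose that each $f\in\mathcal C$ has $\ell,u\in V$ with $\ell\le f\le u$ and $\mathbb E_D(u-\ell)^2\le\gamma$. Then an algorithm that depends on neither $D$ nor $\mathcal C$ TDS-learns $\mathcal C$ with error $30\lambda+\varepsilon$ and failure probability $\delta$. It uses*
$$O\!\left(\varepsilon^{-2}\Big(N^2\log\tfrac{2N}{\varepsilon}+\log\tfrac2\delta\Big)\log\tfrac2\delta\right)$$
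*samples, and time polynomial in this number.*

For polynomials of degree at most $k$ we have $N\le2d^k$. So sandwiching degree $k$ gives TDS learning in time $\operatorname{poly}(d^k,1/\varepsilon,\log(1/\delta))$, with nothing further to verify about $D$. The short Lemma 5 below takes the place of both the transfer lemma and Appendix D of [1]. To my knowledge, all earlier efficient reductions from sandwiching to TDS learning require some concentration property of $D$.

Theorem 2 also gives a short proof of the other principal algorithmic result of [1].

**Corollary 3 ([1, Theorem 2.7]).** *For $d\ge 2$ and $\varepsilon\le1/2$, general halfspaces are TDS-learnable with respect to $\mathcal N(0,I_d)$ in the realizable case $\lambda=0$, with error $\varepsilon$ and failure probability $0.01$, using $d^{O(\log(1/\varepsilon))}$ samples and time.*

We do not claim the $L_1$ hypothesis, the sharper constants or the tolerance of [2–5].

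## 2. One lemma

Fix $f\in\mathcal C$ attaining $\lambda$, and its sandwiching pair $\ell,u$. Since
$$\operatorname{err}_Q(h)\le\operatorname{err}_Q(f)+\Pr_{D'}[h\ne f],$$
to obtain error $c\lambda+\varepsilon$ with $c\ge1$ it suffices to show that
$$\Pr_{D'}[h\ne f]\le c\operatorname{err}_P(f)+\varepsilon. \tag{1}$$

**Lemma 4.** *Let $p$ minimize $\mathbb E_S(y-p)^2$ over a convex set of functions containing $\ell$ and $u$. Let $h=\operatorname{sign}p$, and put*
$$q=(u-p)^2+(p-\ell)^2,\qquad L=(u-y)^2+(y-\ell)^2 .$$
*Then:*

* **(a)** $\mathbf 1[h\ne f]\le\min(q,1)$ *everywhere;*
* **(b)** $\mathbb E_S\,q\le\mathbb E_S\,L$;
* **(c)** $L\le10\cdot\mathbf 1[y\ne f]+5(u-\ell)^2$ *everywhere.*

*Proof.* (a) If $f=1$ and $p<0$, then $u-p\ge1$. If $f=-1$ and $p\ge0$, then $p-\ell\ge1$.

(b) For any $g$ in the convex set, moving $p$ towards $g$ cannot decrease the loss, so $\mathbb E_S[(y-p)(g-p)]\le0$. This gives Pythagoras' inequality
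$$\mathbb E_S(g-p)^2\le\mathbb E_S(g-y)^2-\mathbb E_S(p-y)^2. \tag{2}$$
Drop the last term, and add the cases $g=u$ and $g=\ell$.

(c) Apply $(a+b)^2\le\frac54a^2+5b^2$ with $a=y-f$, once with $b=f-u$ and once with $b=f-\ell$. Then use $(y-f)^2=4\cdot\mathbf 1[y\ne f]$ and $(u-f)^2+(f-\ell)^2\le(u-\ell)^2$. ∎

## 3. Proof of Theorem 1

**Algorithm.** Accept if all moments of $T$ of degree at most $2k$ are within $\gamma/(B^2d^{4k})$ of those of $D$. In that case output $h=\operatorname{sign}p$, where $p$ minimizes $\mathbb E_S(y-p)^2$ over $K$.

This runs in the stated time, and completeness is hypothesis (ii).

For soundness, note that $h$ is a function of $S$ alone. By Hoeffding's inequality,
$$\Pr_{D'}[h\ne f]\le\Pr_T[h\ne f]+\gamma$$
with probability at least $1-\delta/2$. Suppose that this holds, that the event in (iii) holds, and that the test accepts. Then every $g\in K$ satisfies
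$$\mathbb E_T\,g^2\le\mathbb E_D\,g^2+\gamma\le\mathbb E_S\,g^2+2\gamma. \tag{3}$$
The first step holds because $g^2$ is a sum of at most $(d+1)^{2k}\le d^{4k}$ monomials, each of degree at most $2k$ and with coefficient in $[-B^2,B^2]$. The second is (iii) for $g$ and $-g$, because $g^2=\frac12(y-g)^2+\frac12(y+g)^2-1$.

Now $q=4g_1^2+4g_2^2$, where $g_1=(u-p)/2$ and $g_2=(p-\ell)/2$ lie in $K$. Apply, in order, Lemma 4(a), both steps of (3), Lemma 4(b), hypothesis (iii) for $u$ and $\ell$, and Lemma 4(c):
$$\begin{aligned}
\Pr_T[h\ne f]\le\mathbb E_T\,q&\le\mathbb E_D\,q+8\gamma\le\mathbb E_S\,q+16\gamma\\
&\le\mathbb E_S\,L+16\gamma\le\mathbb E_P\,L+18\gamma\le10\operatorname{err}_P(f)+23\gamma .
\end{aligned}\tag{4}$$
Since $24\gamma\le\varepsilon$, this proves (1) with $c=10$. ∎

*Remark.* The algorithm in [1] returns a $p'\in K$ whose loss is only within $\gamma$ of the minimum. By (2), $\mathbb E_S(p'-p)^2\le\gamma$. The corresponding polynomial $q'$ is at most $2q+4(p'-p)^2$, so $\mathbb E_Sq'\le2\mathbb E_SL+4\gamma$. The same chain then gives error $20\lambda+35\gamma$, which is still within the bound of [1].

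## 4. Proof of Theorem 2

By Lemma 4(a), a test only has to bound $\mathbb E_T\min(q,1)$ from above. We test this directly.

Let $W$ be the span of all products of two functions in $V$. It has dimension $n\le N^2$. Take $|S|=|T|=m$ and $\eta=\varepsilon/150$.

> **Clipped test.** Accept if and only if
> $$G(w):=\mathbb E_T\min(w,1)-\mathbb E_S|w|\le\eta\qquad\text{for all }w\in W.$$

Write $x_i$ for the training points and $x_i'$ for the test points. The test is a linear program: maximize $\frac1m\sum_i(t_i-s_i)$ over $w\in W$ and real $t_i,s_i$, subject to $t_i\le1$, $t_i\le w(x_i')$ and $s_i\ge\pm w(x_i)$.

The test needs no assumption on $D$ because a bounded function lies between its concave side and its convex side:
$$\min(t,1)\le\operatorname{clip}(t)\le|t|,\qquad\text{where }\operatorname{clip}(t)=\max(0,\min(t,1)). \tag{5}$$

**Lemma 5.** *If $D'=D$, the clipped test rejects with probability at most $(4m)^ne^{-m\eta^2/2}$.*

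*Proof.* Draw the $2m$ i.i.d. points in $m$ pairs. For each pair, toss a fair coin to decide which point is $x_i$ and which is $x_i'$. Fix the points, so that only the coins are random. Identify each $w\in W$ with its vector of values at these points. These vectors form a space of dimension $n'\le n$.

Divide this space into closed cells by choosing, for each point $z$, one of the intervals $(-\infty,0]$, $[0,1]$, $[1,\infty)$ to contain $w(z)$. Each cell is a polyhedron containing no line. On each cell $G$ is affine and at most $1$, so $G$ attains its maximum at a vertex of some cell. A vertex is determined by $n'$ of the $4m$ equations $w(z)=0$ and $w(z)=1$. Hence there are at most $(4m)^n$ vertices, and they do not depend on the coins.

For a fixed vertex $w$, (5) gives
$$G(w)\le\frac1m\sum_{i=1}^m\big(\operatorname{clip}(w(x_i'))-\operatorname{clip}(w(x_i))\big).$$
The summands are independent, have mean zero, and lie in $[-1,1]$. By Hoeffding's inequality, $G(w)>\eta$ with probability at most $e^{-m\eta^2/2}$. Take a union bound over the vertices. ∎

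**One round.** Draw $S$ and $T$. Let $p$ be the least-squares fit to $S$ over $V$, put $h=\operatorname{sign}p$, and run the clipped test. The function $q$ of Lemma 4 is nonnegative and lies in $W$. So, if the test accepts,
$$\Pr_T[h\ne f]\le\mathbb E_T\min(q,1)\le\mathbb E_S\,q+\eta\le10\Pr_S[y\ne f]+5\,\mathbb E_S(u-\ell)^2+\eta .$$

By Markov's inequality, $\mathbb E_S(u-\ell)^2\le5\gamma$ except with probability $1/5$. By Hoeffding's inequality, each of
$$\Pr_S[y\ne f]\le\operatorname{err}_P(f)+\eta,\qquad\Pr_{D'}[h\ne f]\le\Pr_T[h\ne f]+\eta$$
fails with probability at most $e^{-2m\eta^2}$. Call the round *bad* if it accepts and
$$\Pr_{D'}[h\ne f]>b:=10\operatorname{err}_P(f)+25\gamma+12\eta .$$
For $m\ge3/\eta^2$, a round is therefore bad with probability at most $0.21$.

**Confidence.** We amplify by majority vote, an idea also used in [1, Appendix C]. Run an odd number $r=\Theta(\log(2/\delta))$ of independent rounds. Accept if all of them accept, and output the majority of their hypotheses.

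By Lemma 5, completeness holds once $r(4m)^{N^2}e^{-m\eta^2/2}\le\delta$. This is achieved with $m=O\big(\varepsilon^{-2}(N^2\log(2N/\varepsilon)+\log(2/\delta))\big)$.

By Hoeffding's inequality, with probability at least $1-\delta$ at most $r/4$ rounds are bad. If all rounds accept, then $s\ge3r/4$ of the hypotheses satisfy $\Pr_{D'}[h\ne f]\le b$. Wherever the majority differs from $f$, at least $s-r/2\ge s/3$ of these $s$ hypotheses differ from $f$. So the majority differs from $f$ with $D'$-probability at most
$$3b=30\operatorname{err}_P(f)+75\gamma+36\eta\le30\operatorname{err}_P(f)+\varepsilon .$$
This is (1) with $c=30$. ∎

*Credit.* Swapping paired points is the symmetrization of Vapnik and Chervonenkis [6]. One-sided comparisons of polynomial averages appear in [3], and the filter in [4] compares test averages with training averages of absolute values. Clipping the test side is what removes both the filtering and the tail assumptions here.

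## 5. Proof of Corollary 3

Let $f(x)=\operatorname{sign}(v\cdot x-\tau)$ with $\|v\|=1$. We use a preliminary training sample to build a space $V$ that sandwiches $f$. The split into large and small $|\tau|$, and the use of $\mathbb E[yx]$, come from [1].

Let $k=O(\log(1/\varepsilon))$ be the least even integer with $4\cdot2^{-k}\le\gamma$. Put
$$\rho=\sqrt{8(d+1)/\gamma},\qquad\beta=\gamma/(24e^k\rho),\qquad\bar x=(x,1).$$
Let $\varphi$ be the standard normal density. Since $\int_\tau^\infty t\varphi(t)\,dt=\varphi(\tau)$ and $\int_\tau^\infty(t^2-1)\varphi(t)\,dt=\tau\varphi(\tau)$,
$$a:=\mathbb E_P\big[y\cdot(x,\ d-\|x\|^2)\big]=2\varphi(\tau)\,(v,-\tau).$$
In particular, $f(x)=\operatorname{sign}(a\cdot\bar x)$.

The random vector being averaged has expected squared norm $3d$. By Markov's inequality, its mean $\hat a$ over $\lceil600d/\beta^2\rceil=\operatorname{poly}(d/\varepsilon)$ examples satisfies $\|\hat a-a\|\le\beta$ with probability at least $0.995$. Assume this event. Let $V$ be spanned by the monomials of degree at most $k$ and the two functions
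$$s_\pm(x)=\operatorname{sign}\big(\hat a\cdot\bar x\pm\beta\|\bar x\|\big).$$

**Case $\tau^2\ge2k$.** Put $g=2(v\cdot x/\tau)^k$. Then $f$ is sandwiched by $(-1,\,-1+g)$ if $\tau>0$, and by $(1-g,\,1)$ if $\tau<0$. Moreover,
$$\mathbb E_D\,g^2=4\,(2k-1)!!/\tau^{2k}\le4k^k/(2k)^k\le\gamma .$$

**Case $\tau^2<2k$.** We have $s_-\le f\le s_+$. Where $s_-\ne s_+$, we have $|a\cdot\bar x|\le2\beta\|\bar x\|$. Since $\varphi(\tau)\ge e^{-k}/3$, this implies $|v\cdot x-\tau|\le3e^k\beta\|\bar x\|$. Therefore
$$\Pr_D[s_-\ne s_+]\le\Pr_D\big[\|\bar x\|>\rho\big]+\Pr_D\big[|v\cdot x-\tau|\le3e^k\beta\rho\big]\le\frac{d+1}{\rho^2}+3e^k\beta\rho=\frac\gamma4,$$
and so $\mathbb E_D(s_+-s_-)^2\le\gamma$.

A constant $f$ lies in $V$ and sandwiches itself. In every case, Theorem 2 applies to $V$ and the class $\{f\}$, with $N\le2d^k+2$. Its algorithm does not depend on $f$. Run it on fresh samples with $\delta=0.005$. ∎

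## Appendix: the printed form of hypothesis (ii)

Nothing above depends on this appendix. We show that (i) and (iii) alone give error $20\lambda+\varepsilon$ when $|S|\ge m_{\rm gen}$ and $|T|\ge C(d^k+\log(1/\delta))/\varepsilon^2$. So the conclusion of [1] holds, with its stated sample sizes, however (ii) is read.

Keep $p$ and $h$ from Section 3. Let $z(x)$ be the vector of monomials of degree at most $k$. Let $\Sigma$ consist of the polynomials $z^\top Mz$, where $M$ is positive semidefinite with entries in $[-8B^2,8B^2]$. Using the moments of $D$, estimate
$$\Gamma=\max_{w\in\Sigma}\big(\mathbb E_T\min(w,1)-2\,\mathbb E_D\,w\big)$$
to within $\gamma$. This is a bounded semidefinite program. Accept if the estimate is at most $3\gamma$.

**Soundness.** Assume the same two events as in Section 3. Since $q\in\Sigma$, acceptance gives $\Pr_T[h\ne f]\le2\,\mathbb E_D\,q+4\gamma$. The last four steps of (4) do not use the test, and they give $\mathbb E_D\,q\le10\operatorname{err}_P(f)+15\gamma$. So (1) holds with $c=20$.

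**Completeness.** We use the VC theorem [7, Theorem 6.8]: for a class of sets of VC dimension $\nu$, a sample of size $O((\nu+\log(1/\delta))/\gamma^2)$ estimates all their probabilities to within $\gamma/2$, with probability at least $1-\delta$.

Apply it to the sets $\{g>t\}$ with $\deg g\le k$. These are homogeneous halfspaces in $z$, so $\nu\le2d^k$. Since $\min(g^2,1)=\int_0^1\big(\mathbf 1[g>\sqrt t]+\mathbf 1[-g>\sqrt t]\big)\,dt$, we obtain
$$\mathbb E_T\min(g^2,1)\le\mathbb E_D\,g^2+\gamma\qquad\text{for all }g\text{ of degree at most }k. \tag{6}$$

We finish by Gaussian rounding, as in the standard proof of the little Grothendieck inequality. Write $w\in\Sigma$ as $\sum_jg_j^2$ with $\deg g_j\le k$. Let $g=\sum_j\xi_jg_j$, where the $\xi_j$ are independent standard normals. Then $g(x)\sim\mathcal N(0,w(x))$ for each $x$. Since $\mathbb E\min(\xi_1^2,1)=1-2\varphi(1)>\frac12$,
$$\mathbb E_\xi\min(g(x)^2,1)\ge\mathbb E\min(\xi_1^2,1)\cdot\min(w(x),1)\ge\tfrac12\min(w(x),1).$$
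Averaging (6) over $\xi$ gives $\mathbb E_T\min(w,1)\le2\,\mathbb E_D\,w+2\gamma$. Hence $\Gamma\le2\gamma$, and the test accepts. ∎

## References

1. A. R. Klivans, K. Stavropoulos, A. Vasilyan. *Testable learning with distribution shift.* COLT 2024; arXiv:2311.15142. Numbering follows the arXiv version.
2. G. Chandrasekaran, A. R. Klivans, V. Kontonis, K. Stavropoulos, A. Vasilyan. *Efficient discrepancy testing for learning with distribution shift.* arXiv:2406.09373, 2024.
3. S. Goel, A. Shetty, K. Stavropoulos, A. Vasilyan. *Tolerant algorithms for learning with arbitrary covariate shift.* arXiv:2406.02742, 2024.
4. G. Chandrasekaran, G. Gkrinias, A. R. Klivans, K. Stavropoulos, A. Vasilyan. *Iterative Chow filtering for learning with distribution shift.* arXiv:2605.17251, 2026.
5. K. Stavropoulos. *Multiaccuracy as an error benchmark for learning with distribution shift.* arXiv:2611.19701, 2026.
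6. V. N. Vapnik, A. Ya. Chervonenkis. *On the uniform convergence of relative frequencies of events to their probabilities.* Theory Probab. Appl. 16 (1971), 264–280.
7. S. Shalev-Shwartz, S. Ben-David. *Understanding Machine Learning: From Theory to Algorithms.* Cambridge University Press, 2014.
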